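\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\seq}{\vdash}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Seek}{\mathrm{Seek}}
\newcommand{\Climb}{\mathrm{Climb}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\HC}{\mathrm{HC}}

\begin{document}

\begin{frontmatter}

\title{Optimal $\Pi_n$-cut-introduction and non-elementary compression of quantifier complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ we give a polynomial-time method which introduces $\Pi_n$-cuts into an arbitrary cut-free proof of a skolemized prenex sequent. Fix the function symbols and the number of quantifiers of the end-sequent. In logic with equality, and in pure logic with monadic function symbols, every cut-free proof with $N$ symbols is transformed into a proof with $O(\log^{(n-1)}N)$ quantifier inferences. With unrestricted cuts, $O(\log^*N)$ suffice. These bounds are optimal in the worst case. For monadic symbols, if the size of the instantiation terms is counted, the $\Pi_n$-method is optimal on each individual sequent. In pure logic with binary function symbols the answer is different: $\Pi_2$-cuts always achieve $O(\log N)$, and in the worst case no cuts whatsoever do better.
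\end{abstract}

\begin{keyword}
Proof Theory \sep Cut-Introduction \sep Herbrand's Theorem \sep Sequent Calculus \sep Lemma Generation
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec.intro}

Lemmas can shorten first-order proofs by a non-elementary amount. This was shown by Statman~\cite{Statman} and Orevkov~\cite{Orevkov}, and the dependence on the complexity of the lemmas is now known quite precisely~\cite{Buss12,Buss15}. The sequents used in these results are designed for the purpose: they contain enough combinatory logic or arithmetic to express a very fast iteration. A cut-free proof delivered by a theorem prover comes with no such design. Cut-introduction asks how much of the power of lemmas is available for a \emph{given} proof, and how the lemmas can be computed.

\smallskip

The proof-theoretic approach to this question began with~\cite{HLW}. Its measure of success is quantifier complexity, the number of quantifier inferences. The Herbrand terms of the input are described by a tree grammar, and cut formulas matching the grammar are then constructed. For $\Pi_1$-cuts the second step always succeeds, and the compression can be exponential~\cite{HLRW}; the method was extended to equality in~\cite{HLRTW}. Eberhard and Hetzl~\cite{EH} showed that some proofs admit only a polynomial compression by such cuts.

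\smallskip

Leitsch and Lettmann~\cite{LL} (see also~\cite{Lettmann}) took the step to a single $\Pi_2$-cut. They found that a grammar need not have a matching cut formula, gave a method which finds one whenever a so-called balanced solution exists, and obtained an exponential compression on a sequence of examples. They proposed several $\Pi_2$-cuts as a route to super-exponential compression, and named the introduction of $\Pi_n$-cuts, with non-elementary compression, as the long-term goal. For the opposite direction, from proofs with $\Pi_n$-cuts to Herbrand terms, there is now a description by higher-order recursion schemes~\cite{AHL}. To our knowledge no method of cut-introduction has gone beyond $\Pi_2$.

\smallskip

In this paper we give such a method for every $n$, and we determine how far cut-introduction can go. Fix the function symbols and the number of quantifiers in the end-sequent. The table shows the quantifier complexity that can be guaranteed for all sequents having a cut-free proof with $N$ symbols.
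\begin{center}
\begin{tabular}{l|c|c}
 & logic with equality, or & pure logic with\\
cuts & monadic function symbols & binary function symbols\\ \hline
$\Pi_n$, $n\ge2$ & $\Theta(\log^{(n-1)}N)$ & $\Theta(\log N)$\\
unrestricted & $\Theta(\log^*N)$ & $\Theta(\log N)$
\end{tabular}
\end{center}
Every upper bound is attained by a polynomial-time algorithm which succeeds on all inputs and needs neither a grammar nor new non-logical symbols. The lower bounds use two unary symbols in the first column, and one unary and one binary symbol in the second.

We also obtain bounds for individual sequents. For instance, let $E$ be a valid existential sentence without equality, and let $\HC(E)$ be the length of its shortest Herbrand disjunction. In logic with equality its least quantifier complexity lies between $\Omega(\log^*\HC(E))$ and $O(\log^*(\HC(E)+|E|))$. The lower bound is due to Moser and Zach~\cite{MZ}. The upper bound says that, in this measure, the speed-up of Statman and Orevkov occurs for \emph{every} such sentence whose Herbrand complexity is at least its length.

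These results concern the quantifier structure of proofs. The cut formulas have size polynomial in the input, and valid quantifier-free sequents are left as axioms, as in an extended Herbrand sequent. We do not claim a reduction of the number of symbols. No such reduction is possible for all inputs, since the end-sequent may be as large as the set of its Herbrand terms.

\smallskip

We use two classical ideas: the balanced decomposition of terms~\cite{Brent}, and the Gentzen--Solovay formulas for shortening inductions (see~\cite{Pudlak,Buss12}). The latter presuppose numbers. Our main construction extracts a sufficient supply of numbers from an arbitrary Herbrand disjunction.

\smallskip

Sections~\ref{sec.prelim}--\ref{sec.infra} contain notation, an example and the calculus. Section~\ref{sec.pi2} treats $\Pi_2$-cuts. In Section~\ref{sec.chains} we reduce the introduction of $\Pi_n$-cuts to the construction of a chain and a counter, and in Section~\ref{sec.pin} we construct both. Section~\ref{sec.lower} contains the lower bounds.

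\section{Preliminaries and Notation}\label{sec.prelim}

We fix a finite set $\Sigma$ of function symbols containing a constant $c$, and a number $k\ge1$. By $r$ we denote the maximum of $k$ and the arities in $\Sigma$. We call $\Sigma$ \emph{monadic} if all its arities are at most $1$. Predicate symbols are unrestricted. We work either in \emph{pure logic} or in \emph{logic with equality}, and ``valid'' refers to the logic under consideration. Implied constants and polynomials depend only on $\Sigma$, $k$ and, in statements about $\Pi_n$-cuts, on $n$.

We write $\log x$ for $\lceil\log_2\max(x,2)\rceil$ and $\log^{(j)}$ for its $j$-th iterate. The least $j\ge1$ with $\log^{(j)}x=1$ is $\log^*x$. Further, $2_0(x)=x$ and $2_{j+1}(x)=2^{2_j(x)}$.

Our end-sequents are $\seq E$, where
\[E=\exists z_1\ldots\exists z_k.\,Q(z_1,\ldots,z_k)\]
is a sentence and $Q$ is quantifier-free. The sequents $\forall\vec x.F\seq\exists\vec y.G$ of~\cite{LL} are covered by taking $Q=F\to G$; they follow from $\seq E$ by one cut and $O(1)$ further inferences.

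\begin{definition}[Herbrand set]
A \emph{Herbrand set} for $E$ is a finite set $H$ of $k$-tuples of ground terms such that $\bigvee_{t\in H}Q(t)$ is valid. Its \emph{width} is the largest number of symbols in one of its tuples. We denote by $m(E)$ the least width, and by $\HC(E)$ the least cardinality, of a Herbrand set for $E$.
\end{definition}

From a cut-free proof with $N$ symbols one reads off a Herbrand set of width $O(N)$. The input of our algorithms is $E$ together with a Herbrand set $H$, whose width is always denoted by $m$.

\section{A Motivating Example}\label{sec.example}

For a finite non-empty set $T$ of ground terms let
\[E_T:=\exists x.\Bigl(\bigvee_{t\in T}P(t)\to P(x)\Bigr).\]
The set $T$ is a Herbrand set for $E_T$. Every Herbrand set contains $T$, as we see by interpreting $P$ as a singleton in the term algebra.

Let $T$ consist of the terms $wc$, where $w$ is a word of length $\ell$ over two unary symbols $f,g$. A cut-free proof needs $2^\ell$ quantifier inferences. Put $D_i(x):=\bigvee_{|w|\le i}P(wx)$ and
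\[B_j:=\forall x\exists y.\bigwedge_{i\le \ell}\bigl(D_i(x)\to D_{\max(i-2^j,0)}(y)\bigr).\]
The witnesses $x,fx,gx$ prove $B_0$. Two uses of $B_j$ prove $B_{j+1}$, and $B_{\log\ell}$ implies $E_T$. With $\Pi_2$-cuts we therefore need only $O(\log\ell)$ quantifier inferences.

All the steps from $B_j$ to $B_{j+1}$ look alike. If $j$ could be represented by an individual, they would be instances of one induction step, which more complex cuts could iterate very quickly. But $E_T$ says nothing about numbers, and it does not even imply that two individuals exist. We shall show that every structure either contains enough individuals to count with, or is so degenerate that the attempt to count already produces a witness for the end-sequent.

\section{Proof-Theoretic Infrastructure}\label{sec.infra}

Proofs are trees built from the rules of \textbf{G3c}~\cite{TS} and cut. Free and bound variables are kept apart. The axioms are
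\begin{itemize}
\item[(A1)] all sequents whose quantifier-free members form a valid sequent;
\item[(A2)] all sequents $A,\Gamma\seq\Delta,A$.
\end{itemize}
The axioms (A2) are those of Gentzen's \textbf{LK}. An axiom (A1) can be derived by propositional and equality rules alone, so admitting it does not affect the number of quantifier inferences. Weakening adds no inferences and will be used tacitly.

\begin{definition}
A \emph{$\Pi_n$-proof} is a proof which uses only the axioms (A1) and whose cut formulas are prenex $\Pi_n$-formulas. Quantifier blocks may be empty, and cut formulas may contain free variables. The \emph{quantifier complexity} $|\pi|_q$ of a proof is the number of its quantifier inferences. Its \emph{weight} $\|\pi\|$ is the number of all its inferences plus the total size of the terms used in its weak quantifier inferences ($\forall$-left and $\exists$-right).
\end{definition}

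We prove all upper bounds for $\|\pi\|\ge|\pi|_q$. In~\cite{LL} only weak inferences are counted. Except for Theorem~\ref{thm.pure} and Corollary~\ref{cor.pure}, all our results hold under that convention as well.

Our proofs will be assembled from a few fixed patterns of reasoning.

\begin{definition}[Scheme]
A \emph{scheme} consists of a sequent $\Gamma\seq\Delta$ and a quantifier-free \emph{side condition} $U$, both built from $\Sigma$ and predicate letters, such that $\forall U,\Gamma\seq\Delta$ is valid in pure logic. Here $\forall U$ is the universal closure of $U$. An \emph{instance} arises from $\Gamma\seq\Delta$ by a substitution of formulas, possibly with parameters, for the letters which turns $U$ into a valid quantifier-free formula.
\end{definition}

\begin{lemma}\label{lem.scheme}
The instances of a fixed scheme have proofs of bounded weight, computable in polynomial time from the substitution. If the substituted formulas are quantifier-free, these are $\Pi_1$-proofs.
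\end{lemma}
\begin{proof}
Fix a cut-free proof of $\forall U,\Gamma\seq\Delta$ with atomic axioms and apply the substitution to it, renaming variables where necessary. Its axioms become axioms again, and they are of type (A1) if the substituted formulas are quantifier-free. Derive the instance of $\forall U$ from an axiom (A1) and cut it.
\end{proof}

We call a sequent \emph{routine} if it is an instance of one of finitely many schemes which depend only on $\Sigma$ and $k$. To show that a sequent is routine we describe a fixed finite list of instantiations for its quantifiers and check that the resulting quantifier-free statement is valid. With the matrices replaced by letters, that statement is the side condition.

Matrices will often be described in words. Consider a quantity which depends on a structure and on the values of a bounded number of variables, and which has polynomially many possible values. We call it \emph{definable} if, for each value $a$, we can compute in polynomial time a quantifier-free formula saying that the quantity equals $a$. Conditions are two-valued quantities. Definability is preserved by a bounded number of the following operations:
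\begin{itemize}
\item distinguishing cases according to the value of a definable quantity;
\item taking the first or the last true member of a polynomially long list of uniformly definable conditions;
\item counting the true members of such a list.
\end{itemize}
The last item uses the standard polynomial-size formulas for symmetric Boolean functions~\cite{Wegener}.

\section{$\Pi_2$-Cut-Introduction}\label{sec.pi2}

This section applies to both logics and to every $\Sigma$. We replace the subterms of a true instance $Q(t)$ by eigenvariables, following a balanced decomposition of $t$.

\begin{definition}[Context]
A \emph{context} is a term $C$ with at most one occurrence of $x$ and no other variables. We write $C(s)$ for $C[x\backslash s]$ and $|C|$ for the number of occurrences of function symbols in $C$. The \emph{rank} of $C$ is $0$ if $C=x$, it is $2\lfloor\log_2|C|\rfloor+1$ if $C$ is ground, and it is $2\lfloor\log_2|C|\rfloor+2$ otherwise.
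\end{definition}

\begin{lemma}\label{lem.split}
Every context $C\ne x$ has the form $C_0(f(C_1,\ldots,C_a))$, where $a\ge0$, $x$ occurs in $C_0$, and all $C_i$ are contexts of smaller rank than $C$.
\end{lemma}
\begin{proof}
Let $f(C_1,\ldots,C_a)$ be a minimal subterm of size greater than $|C|/2$; if $x$ occurs in $C$, consider only subterms containing $x$. Each of $C_0,\ldots,C_a$ then has size at most $|C|/2$, or else it is ground while $C$ is not.
\end{proof}

A \emph{task} is a triple $(D,P(y),C)$ of two quantifier-free formulas and a context. The formulas may contain parameters, but $x$ occurs in neither and $y$ does not occur in $D$.

\begin{lemma}\label{lem.tasks}
Let $(D_e,P_e,C_e)_e$ be a finite family of tasks such that the $D_e$ are mutually exclusive and the $C_e$ have rank at most $j$. Then
\[G:=\forall x\exists y.\bigwedge_e\bigl(D_e\land P_e(C_e(x))\to P_e(y)\bigr)\]
has a $\Pi_2$-proof of weight $O(j+1)$, independently of the number of tasks.
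\end{lemma}
\begin{proof}
We use induction on $j$. For $j=0$ the witness is $x$. Let $j>0$ and $\vec y=(y_0,\ldots,y_r)$. For each $e$ with $C_e\ne x$ write $C_e=C_{e,0}(f(C_{e,1},\ldots,C_{e,a}))$ as in Lemma~\ref{lem.split}, where $f$ and $a$ depend on $e$. Put
\begin{align*}
\Phi_{e,i}(\vec y)&:=P_e\bigl(C_{e,0}(f(y_1,\ldots,y_i,C_{e,i+1}(y_0),\ldots,C_{e,a}(y_0)))\bigr)\quad(0\le i\le a),\\
\Phi_{e,a+1}(\vec y)&:=P_e(y_0),\\
D_{e,i}(\vec y)&:=D_e\land\Phi_{e,i}(\vec y)\land\bigwedge_{i<i'\le a+1}\neg\Phi_{e,i'}(\vec y)\quad(0\le i\le a).
\end{align*}
The $D_{e,i}$ are mutually exclusive. We cut on
\[M:=\forall\vec y\,\exists\vec v.Y(\vec y,\vec v),\qquad Y(\vec y,\vec v):=\bigwedge_{e,i}\bigl(D_{e,i}(\vec y)\to\Phi_{e,i+1}(\vec v)\bigr).\]

The sequent $M\seq G$ is routine. Given $x$, put $\vec y^{\,0}=(x,\ldots,x)$ and apply $M$ successively to obtain $\vec y^{\,1},\ldots,\vec y^{\,r+1}$. At most one $e$ satisfies $D_e\land P_e(C_e(x))$. If there is none, or if $C_e=x$, then $x$ is a witness. Otherwise $\Phi_{e,0}(\vec y^{\,0})$ holds, and the largest $i$ with $\Phi_{e,i}(\vec y^{\,l})$ increases strictly with $l$ until it is $a+1$. So the first component of some $\vec y^{\,l}$ is a witness.

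To prove $M$, take eigenvariables $\vec\alpha$ for $\vec y$ and form the tasks
\begin{align*}
&\bigl(D_{e,i}(\vec\alpha),\ \Phi_{e,i+1}(\alpha_0,\ldots,\alpha_i,y,\alpha_{i+2},\ldots,\alpha_r),\ C_{e,i+1}\bigr)\quad(i<a),\\
&\bigl(D_{e,a}(\vec\alpha),\ P_e(y),\ C_{e,0}\bigr).
\end{align*}
Their contexts have rank less than $j$. Let $G'$ be the formula which the induction hypothesis provides for them. We claim that $G'\seq\exists\vec v.Y(\vec\alpha,\vec v)$ is routine. Instantiate $G'$ with $\alpha_0$ and with $f(\alpha_1,\ldots,\alpha_a)$ for every $f\in\Sigma$. If $D_{e,i}(\vec\alpha)$ holds with $i<a$, the instance at $\alpha_0$ yields an eigenvariable $\beta$ such that $\vec\alpha$, with $\alpha_{i+1}$ replaced by $\beta$, is a witness. If $D_{e,a}(\vec\alpha)$ holds, the instance at $f(\alpha_1,\ldots,\alpha_a)$ yields $\beta$ with $P_e(\beta)$, and we replace $\alpha_0$ by $\beta$. If no $D_{e,i}(\vec\alpha)$ holds, $\vec\alpha$ is a witness.

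The cuts on $G'$ and $M$ and the two routine sequents add bounded weight to the proof of $G'$.
\end{proof}

\begin{theorem}\label{thm.pi2}
From $E$ and a Herbrand set of width $m$ one can compute in polynomial time a $\Pi_2$-proof of $E$ of weight $O(\log m)$.
\end{theorem}
\begin{proof}
Order $H$, and let $D_t$ say that $t$ is the first member of $H$ with $Q(t)$. For $l=1,\ldots,k$ in turn, cut on the formula of Lemma~\ref{lem.tasks} for the tasks
\[\bigl(D_t,\ Q(\beta_1,\ldots,\beta_{l-1},y,t_{l+1},\ldots,t_k),\ t_l\bigr)\qquad(t\in H).\]
Instantiate its $x$ with $c$, and its $y$ with a new eigenvariable $\beta_l$. The $k$ resulting formulas imply $D_t\to Q(\vec\beta)$ for every $t$. Since $\bigvee_tD_t$ is valid, they imply $Q(\vec\beta)$, and $E$ follows.

The induction in Lemma~\ref{lem.tasks} has depth $O(\log m)$. At depth $j$ there are at most $|H|(r+1)^j$ tasks. Their formulas are conjunctions of at most $|H|+(r+2)j$ possibly negated instances of $Q$, at tuples which arise from members of $H$ by replacing subterms with variables. Hence the construction takes polynomial time.
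\end{proof}

\section{Chains and Counters}\label{sec.chains}

We now isolate what is needed to compress a sequence of similar lemmas. For a given $\lambda\ge1$ we write $a\oplus d$ for $\min(a+d,\lambda)$.

\begin{definition}[Chain]
A \emph{chain} of length $\lambda$ for $E$ is a sequence of sentences $B_j=\forall\vec u\,\exists\vec v.R_j$, $0\le j\le\lambda$, with definable matrices and a common prefix of bounded length, such that each step $B_j\seq B_{j+1}$ is justified by a valid sequent
\begin{equation}\label{eq.chain}
R_j(\vec s_1,\vec\beta_1),\ldots,R_j(\vec s_p,\vec\beta_p)\seq R_{j+1}(\vec\alpha,\vec t_1),\ldots,R_{j+1}(\vec\alpha,\vec t_{p'}).
\end{equation}
Here the variables of $\vec s_i$ are among $\vec\alpha,\vec\beta_1,\ldots,\vec\beta_{i-1}$, and the number and size of the terms are bounded. The sequents $\seq B_0$ and $B_\lambda\seq E$ must be justified in the same way, with an empty antecedent and with instances of $Q$ in the succedent, respectively.
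\end{definition}

In the rest of this section $x,y$ and their primed versions stand for tuples of one bounded length. Suppose that $|x|\in\{0,\ldots,\lambda\}$ is a definable quantity. For a formula $A(x)$ put
\begin{align*}
\Reach_v(A):={}&\exists x.(|x|=v)\ \land\ \forall x.(|x|=v\to A(x)),\\
\Step_d(A):={}&\forall x.\bigl(A(x)\to\exists x'.\,|x'|=|x|\oplus d\bigr)\\
&\land\ \forall x,x'.\bigl(A(x)\land|x'|=|x|\oplus d\to A(x')\bigr).
\end{align*}
We also allow $d=2^{|y|}$, in which case $y$ is free in $\Step_d(A)$.

\begin{definition}[Counter]
A \emph{counter} of length $\lambda$ for $E$ consists of a definable quantity $|x|\in\{0,\ldots,\lambda\}$ and a conjunction $K(x)$ of $\Pi_2$-formulas with definable matrices, such that
\[\seq E,\ \Reach_0(K)\land\Step_1(K)\]
is routine.
\end{definition}

Because of the formula $E$ in this sequent, counting is allowed to fail, provided that the failure produces a witness for $E$.

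\begin{lemma}\label{lem.jump}
Let $A^+(y):=A(y)\land\Step_{2^{|y|}}(A)$. For all $A$, all $d$ and all $v\le\lambda$ the following sequents are routine:
\begin{enumerate}
\item[(a)] $\Step_d(A)\seq\Step_{2d}(A)$;
\item[(b)] $\Reach_0(A),\Step_d(A)\seq\Reach_{0\oplus d}(A)$;
\item[(c)] $\Reach_0(A),\Step_1(A)\seq\Reach_0(A^+)\land\Step_1(A^+)$;
\item[(d)] $\Reach_v(A^+)\seq\Step_{2^v}(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat $A$ and the arithmetical conditions as letters. The letter $A$ occurs in no side condition.

(a) The side condition says that, if $|x'|=|x|\oplus d$, then $|x''|=|x'|\oplus d$ and $|x''|=|x|\oplus2d$ are equivalent. From $A(x)$ we obtain such an $x'$, and it satisfies $A$. Both parts of $\Step_d(A)$ at $x'$ then give the two parts of $\Step_{2d}(A)$ at $x$.

(b) Take $x$ with $|x|=0$. Then $A(x)$ holds, and $|x'|=|x|\oplus d$ is equivalent to $|x'|=0\oplus d$.

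(c) If $|y|=0$, then $A(y)$ holds and $\Step_{2^{|y|}}(A)$ is equivalent to $\Step_1(A)$. This gives $\Reach_0(A^+)$. Now assume $A^+(y)$. By $\Step_1(A)$ there is a $y'$ with $|y'|=|y|\oplus1$, and each such $y'$ satisfies $A$. For $a,b\le\lambda$ we have $a\oplus2^{b\oplus1}=(a\oplus2^b)\oplus2^b$; if $b=\lambda$, both sides are $\lambda$. So the argument for (a) yields $\Step_{2^{|y'|}}(A)$.

(d) Take $y$ with $|y|=v$ and use the second conjunct of $A^+(y)$.
\end{proof}

\begin{theorem}\label{thm.speed}
Given a chain and a counter of length $\lambda$ for $E$, one can compute in polynomial time a $\Pi_n$-proof of $E$ of weight $O(\log^{(n-2)}\lambda)$, for each fixed $n\ge3$, and a proof of $E$ of weight $O(\log^*\lambda)$.
\end{theorem}
\begin{proof}
Up to renaming, only boundedly many patterns of terms occur in the sequents~\eqref{eq.chain}. Concatenate all of them, with disjoint variables $\vec\beta_i$, and add the pattern of $R_\lambda(\vec\alpha,\vec\beta)\seq R_\lambda(\vec\alpha,\vec\beta)$. The result is one pattern which justifies $B_j\seq B_{j\oplus1}$ for all $j\le\lambda$. Put
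\[B(x):=\forall\vec u\,\exists\vec v.\bigwedge_{j\le\lambda}(|x|=j\to R_j).\]
With this pattern, $B(x),|x'|=|x|\oplus1\seq B(x')$ is routine. So are $|x|=0\seq B(x)$ and $B(x),|x|=\lambda\seq E$. For $A_2(x):=K(x)\land B(x)$ it follows that
\[\seq E,\ \Reach_0(A_2)\land\Step_1(A_2)\qquad\text{and}\qquad\Reach_\lambda(A_2)\seq E\]
are routine.

Let $A_{i+1}:=A_i^+$ and $s:=\log^{(n-2)}\lambda$. We keep $E$ in the succedent and derive the following lemmas in order. Each is proved once and is then added to the antecedent by a cut.
\begin{enumerate}
\item $\Reach_0(A_i)$ and $\Step_1(A_i)$ for $2\le i\le n-1$, using Lemma~\ref{lem.jump}(c).
\item $\Step_{2^j}(A_{n-1})$ for $1\le j\le s$, by (a).
\item $\Reach_{v_i}(A_i)$ for $i=n-1,\ldots,2$, where $v_i=\min(2_{n-i}(s),\lambda)$. The first of these follows by (b), and each further one by (d) and (b).
\end{enumerate}
Since $v_2=\lambda$, we obtain $E$. We have used $O(n+s)$ routine sequents and cuts, with a constant independent of $n$. Choosing $n=\log^*\lambda+2$ gives the second claim. The formula $A_i$ contains $4^{i-2}$ copies of $A_2$, so its size is polynomial.

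Now fix $n$. By induction, $A_i$ and $\Reach_v(A_i)$ have prenex forms in $\Pi_i$, and $\Step_d(A_i)$ has one in $\Pi_{i+1}$. In the schemes used above, write out $A_2,\ldots,A_{n-1}$ with letters only for their quantifier-free parts, and replace each lemma by its prenex form. This preserves validity and yields finitely many schemes, now depending on $n$. Only quantifier-free formulas are substituted into them. By Lemma~\ref{lem.scheme} we obtain a $\Pi_n$-proof of weight $O(s)$.
\end{proof}

\section{$\Pi_n$-Cut-Introduction}\label{sec.pin}

It remains to construct chains and counters from $H$. Let $L$ be the least number with $2^L>m$.

\subsection{Monadic Function Symbols}

\begin{lemma}\label{lem.monadic}
If $\Sigma$ is monadic, then in either logic $E$ has a chain and a counter of length $\lambda=L$.
\end{lemma}
\begin{proof}
Variables stand for $k$-tuples, and $\vec c=(c,\ldots,c)$. A \emph{move} replaces one component of a tuple by a constant or applies a unary symbol to it. For each $t\in H$ fix a sequence of at most $m$ moves leading from $\vec c$ to $t$. Let $\dist(x)$ be the least length of a final segment $\sigma$ of one of these sequences such that $Q(\sigma x)$ holds, and $\infty$ if there is none. This quantity is definable, and in every structure:
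\begin{itemize}
\item $\dist(\vec c\,)\le m$;
\item if $\dist(x)=0$, then $Q(x)$;
\item if $0<\dist(x)<\infty$, then $\dist(\mu x)<\dist(x)$ for some move $\mu$.
\end{itemize}
Hence the sentences $B_j:=\forall x\exists y.\,\dist(y)\le\max(\dist(x)-2^j,0)$ form a chain. The witnesses for $B_0$ are $x$ and the tuples $\mu x$, each step uses $B_j$ twice, and $B_L$ at $\vec c$ gives $E$.

A move may lower $\dist$ by more than one, so we cannot count with $\dist$ itself. Let $\delta$ be the least value of $\dist(\sigma\vec c\,)$, taken over \emph{all} sequences $\sigma$ of at most $\lambda$ moves. Let $\nu(x)$ be the least length of a sequence $\sigma$ of at most $\lambda$ moves with $\dist(\sigma x)\le\delta$, and $\infty$ if there is none. There are only $m^{O(1)}$ such sequences, so $\delta$ and $\nu$ are definable. Put
\[\ell:=\nu(\vec c\,)\le\lambda,\qquad|x|:=\max(\ell-\nu(x),0),\]
and let $K$ be a tautology. If $\ell<\lambda$, then $\delta=0$, since otherwise one more move would lead below $\delta$.

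We have $|\vec c\,|=0$. Given $x$, let $x_0$ be $x$ if $|x|>0$ and $\vec c$ otherwise, so that $\nu(x_0)=\ell-|x|$. If $|x|<\ell$, the first move $\mu$ of a shortest sequence for $x_0$ lowers $\nu$ by exactly one, and $|\mu x_0|=|x|+1$. If $|x|=\ell=\lambda$, then $|x|=|x|\oplus1$. If $|x|=\ell<\lambda$, then $\dist(x_0)\le\delta=0$, and $x_0$ is a witness for $E$. All witnesses come from a fixed finite list, so we have a counter.
\end{proof}

\subsection{Logic with Equality}

Now $\Sigma$ is arbitrary. In a given structure let $t$ be the first member of $H$ with $Q(t)$. List $c$ and the subterms of the components of $t$ in order of non-decreasing size, beginning with $c$. Delete every term which has the same value as an earlier one. Let $\tau_0=c,\tau_1,\ldots,\tau_\ell$ be the remaining terms and $e_0,\ldots,e_\ell$ their values. Then $\ell\le m$, the $e_i$ are distinct, and the arguments of $\tau_{i+1}$ have values among $e_0,\ldots,e_i$.

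The tuple $t$, the number $\ell$, the place of $\tau_i$ in the list and the condition $x=e_i$ are definable; here we use counting. All conditions below arise from these by a bounded number of case distinctions and comparisons with listed terms. They are therefore definable too.

To pass from $e_i$ to $e_{i+1}$ a proof must get hold of earlier elements, and it cannot afford to name them. The formula $K$ will provide them.

\begin{lemma}\label{lem.counter}
In logic with equality, $E$ has a counter of any polynomially bounded length $\lambda\ge1$.
\end{lemma}
\begin{proof}
Let $|x|=i$ if $x=e_i$ with $i\le\lambda$, and $|x|=0$ otherwise. For $1\le a\le r$ let $v_a(p)$ be the value of the $a$-th argument of $\tau_{i+1}$ if $p=e_i$ and $i<\ell$, and the value of $t_a$ if $p=e_\ell$. Where this does not define $v_a(p)$, let it be $e_0$. Put
\[K(x):=\bigwedge_{a\le r}\forall p\exists y.\bigl(v_a(p)\in\{e_0,\ldots,e_{|x|}\}\to y=v_a(p)\bigr).\]
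We have $|c|=0$, and if $|x|=0$, the witness $c$ proves $K(x)$. Suppose $K(x)$ and $|x'|=|x|\oplus1$. Then $|x'|\ge1$, so $x'=e_{|x'|}$. For given $a$ and $p$, either $x'$ or the element provided by $K(x)$ is a witness for $K(x')$.

It remains to obtain from $K(x)$ either an $x'$ with $|x'|=|x|\oplus1$ or a witness for $E$. Let $i=|x|$. If $i=\lambda$, take $x'=x$. Otherwise note that one of $x$ and $c$ equals $e_i$. Applying $K(x)$ to it gives $y_a=v_a(e_i)$ for all $a$. If $i<\ell$, one of the terms $f(y_1,\ldots,y_a)$ with $f\in\Sigma$ equals $e_{i+1}$ and serves as $x'$. If $i=\ell$, then $Q(y_1,\ldots,y_k)$ holds.
\end{proof}

The lemmas of Section~\ref{sec.pi2} do not form a chain, because they accumulate parameters. With equality we can avoid this by alternating between two procedures: building the successor of an element, and finding an element by running through successors.

\begin{lemma}\label{lem.chain}
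In logic with equality, $E$ has a chain of length $O(L^2)$.
\end{lemma}
\begin{proof}
Let $I_s$ be the set of values of the listed terms of size less than $2^s$. It is an initial segment of $e_0,\ldots,e_\ell$. The set $I_0$ is empty, and $I_L$ contains all $e_i$.

For $p=e_i$ with $i<\ell$, let $\sigma_1,\ldots,\sigma_{h(p)}=\tau_{i+1}$ be the path of subterms in which $\sigma_1$ is a constant and $\sigma_j$ is the leftmost largest argument of $\sigma_{j+1}$. Let $\hgt(p,x)$ be the largest $j$ such that $x$ is the value of $\sigma_j$, and $0$ if there is none. If $\hgt(p,x)=j<h(p)$ and $\sigma_{j+1}$ has an $a$-th argument which is off the path, let $w_a(p,x)$ be the value of this argument. In all other cases with $a\le r$ let $w_a(p,x)=e_0$. For $1\le a\le k$ let $w_{r+a}(p,x)$ be the value of $t_a$. We use the following sentences, padded to a common prefix.
\begin{description}
\item[$\Next_s$:] For all $p$ there is $y$ such that, if $p=e_i$ and $e_{i+1}\in I_s$, then $y=e_{i+1}$.
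\item[$\Seek_{s,j}$:] For all $p,x,\vec z$ there is $\vec y$ such that, for each $a\le r+k$: if $w_a(p,x)=e_b\in I_s$ and $z_a=e_i$ with $i\le b$, then $y_a=e_{\min(i+2^j,b)}$.
\item[$\Climb_{s,j}$:] For all $p,x$ there is $y$ such that, if $p=e_i$ and $e_{i+1}\in I_{s+1}$, then $\hgt(p,y)\ge\min(\hgt(p,x)+2^j,h(p))$.
\end{description}
The chain consists of the segments
\[\Next_s,\ \Seek_{s,0},\ldots,\Seek_{s,L},\ \Climb_{s,0},\ldots,\Climb_{s,L}\qquad(s=0,1,\ldots)\]
and stops at $\Seek_{L,L}$. We verify its steps.

The sentence $\Next_0$ holds with any witness. To derive $\Seek_{s,0}$, apply $\Next_s$ to each $z_a$, and let $y_a$ be either the result or $z_a$. This suffices because $I_s$ is an initial segment. For both $\Seek$ and $\Climb$, the step from $j$ to $j+1$ consists of two successive applications.

To derive $\Climb_{s,0}$, apply $\Seek_{s,L}$ to $p,x$ and $\vec z=(c,\ldots,c)$, obtaining $\vec y$. If the hypothesis of $\Climb_{s,0}$ fails or $\hgt(p,x)=h(p)$, then $x$ is a witness. Otherwise let $j=\hgt(p,x)$. As $\tau_{i+1}$ is the first listed term with its value, it has size less than $2^{s+1}$. The arguments of $\sigma_{j+1}$ off the path thus have size less than $2^s$, and their values lie in $I_s$. Since $\ell<2^L$, these values are the corresponding $y_a$. Apply the head symbol of $\sigma_{j+1}$ to these $y_a$, with $x$ at the position of the path; for $j=0$ this is just a constant. The resulting term has the value of $\sigma_{j+1}$ and is a witness. There are boundedly many terms of this form.

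Since $h(p)<2^L$, the sentence $\Climb_{s,L}$ at $x=c$ gives $\Next_{s+1}$. Finally, instantiate all universal variables of $\Seek_{L,L}$ with $c$. Then $y_{r+a}=t_a$ for $a\le k$, so $Q(y_{r+1},\ldots,y_{r+k})$ holds.
\end{proof}

\begin{theorem}[Main theorem]\label{thm.main}
Assume that the logic has equality or that $\Sigma$ is monadic. From $E$ and a Herbrand set of width $m$ one can compute in polynomial time
\begin{enumerate}
\item[(a)] for each fixed $n\ge2$, a $\Pi_n$-proof of $E$ of weight $O(\log^{(n-1)}m)$;
\item[(b)] a proof of $E$ of weight $O(\log^*m)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The case $n=2$ is Theorem~\ref{thm.pi2}. Lemmas~\ref{lem.monadic}--\ref{lem.chain} provide a chain and a counter of length $\lambda=O((\log m)^2)$. We have $\log^{(n-2)}\lambda=O(\log^{(n-1)}m)$ for $n\ge3$, and $\log^*\lambda=O(\log^*m)$. Now apply Theorem~\ref{thm.speed}.
\end{proof}

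For the sequents of Section~\ref{sec.example}, part (a) lowers the quantifier complexity from $2^\ell$ to $O(\log^{(n-1)}\ell)$, an $n$-fold exponential compression.

\section{Limits of Proof Compression}\label{sec.lower}

\subsection{Proofs with $\Pi_n$-Cuts}

It is known that removing one quantifier block from all cuts costs one exponential; see~\cite{Buss15}. We need a version which controls the nesting of terms, and we include a proof. It applies to both logics.

\begin{theorem}\label{thm.depth}
Let $n\ge1$, let $\pi$ be a $\Pi_n$-proof of $E$ with $q$ weak quantifier inferences, and let $W$ be the set of their terms. Put $W_0=\{c\}$, and let $W_{i+1}$ consist of $W_i$ and all results of substituting members of $W_i$ for the variables of a term in $W$. Then $(W_h)^k$ is a Herbrand set for $E$, where $h=2_{n-1}(q)$.
\end{theorem}
\begin{proof}
Fix a structure $M$. For $V\subseteq M$ let $V^+$ consist of $V$ and the values of the terms in $W$ under assignments into $V$. We consider finite sets $\Gamma$ of prenex sentences with parameters from $M$, read disjunctively. Closed terms are identified with their values, and $\overline A$ is the prenex negation of $A$. Define $V\seq^h_j\Gamma$ inductively:
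\begin{itemize}
\item[(Ax)] $V\seq^h_j\Gamma$ if $\Gamma$ contains a true quantifier-free sentence;
\item[($\forall$)] $V\seq^h_j\Gamma$ if $\forall x.A\in\Gamma$ and $V\cup\{b\}\seq^h_j\Gamma,A(b)$ for all $b\in M$;
\item[($\exists$)] $V\seq^{h+1}_j\Gamma$ if $\exists x.A\in\Gamma$ and $V^+\seq^h_j\Gamma,A(b)$ for some $b\in V^+$;
\item[(Cut)] $V\seq^{h+1}_j\Gamma$ if $V^+\seq^h_j\Gamma,A$ and $V^+\seq^h_j\Gamma,\overline A$ for some $A$ with at most $j$ quantifier blocks.
\end{itemize}
Induction on derivations shows the following. The relation is monotone in $V$, $h$ and $\Gamma$. False quantifier-free sentences may be deleted from $\Gamma$. If $V\seq^h_j\Gamma,\forall x.A$ and $b\in V$, then $V\seq^h_j\Gamma,A(b)$ (inversion). By a dummy cut, $V^+\seq^h_j\Gamma$ also implies $V\seq^{h+1}_j\Gamma$.

\smallskip
\emph{Reduction.} Let $C=\forall x_1\ldots x_p.A$, where $p\ge1$ and $A$ has at most $j$ blocks. We claim that $V\seq^g_j\Gamma,C$ and $V\seq^h_j\Gamma,\overline C$ imply $V\seq^{g+h}_j\Gamma$. We prove this with $\overline C$ replaced by any set $\Delta$ of sentences $\exists x_{i+1}\ldots x_p.\overline A(b_1,\ldots,b_i)$ with $i<p$ and $b_1,\ldots,b_i\in V$, by induction on the derivation of $\Gamma,\Delta$. Unless its last rule is ($\exists$) on a member of $\Delta$, we apply the induction hypothesis and repeat the rule. If that rule leaves part of the block uninstantiated, we add the new sentence to $\Delta$ and use the induction hypothesis and a dummy cut. If it produces $\overline A(\vec b)$, the induction hypothesis gives $V^+\seq^{g+h-1}_j\Gamma,\overline A(\vec b)$, inversion gives $V^+\seq^g_j\Gamma,A(\vec b)$, and we cut.

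It follows by induction on derivations that
\begin{equation}\label{eq.elim}
V\seq^h_{j+1}\Gamma\quad\text{implies}\quad V\seq^{2^h-1}_j\Gamma.
\end{equation}
Indeed, a cut with $j+1$ blocks is replaced by a reduction and a dummy cut, and $2(2^{h-1}-1)+1=2^h-1$.

\smallskip
\emph{Embedding.} Read a sequent as the set of its succedent formulas and negated antecedent formulas. Suppose that a subproof of $\pi$ ends in $\Gamma$ and has $q'$ weak inferences. We show by induction that $V\seq^{q'}_{n-1}\Gamma\rho$ for every $V$ and every assignment $\rho$ into $V$. Axioms and quantifier inferences translate to (Ax), ($\forall$) and ($\exists$). For a cut on a quantified formula we use reduction. A propositional inference or any other cut acts on quantifier-free formulas. In this case either (Ax) applies, or in some premise all auxiliary formulas are false and can be deleted.

\smallskip
Applying~\eqref{eq.elim} $n-1$ times, we get $\{c\}\seq^h_0E$ for $h=2_{n-1}(q)$. Follow this derivation upwards, choosing at each cut the premise whose cut sentence is false. We arrive at a true sentence $Q(\vec b)$, where the $b_i$ are values of terms in $W_h$. As $M$ was arbitrary, the theorem follows.
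\end{proof}

\begin{corollary}\label{cor.instance}
Let $n\ge2$ and let $E$ be valid. If $\Sigma$ is monadic, the least weight of a $\Pi_n$-proof of $E$ is $\Theta(\log^{(n-1)}m(E))$. For arbitrary $\Sigma$, in logic with equality, it lies between $\Omega(\log^{(n)}m(E))$ and $O(\log^{(n-1)}m(E))$.
\end{corollary}
\begin{proof}
The upper bounds are Theorem~\ref{thm.main}. By Theorem~\ref{thm.depth}, a $\Pi_n$-proof of weight $w$ yields Herbrand terms of depth at most $1+w\cdot2_{n-1}(w)$. Their size is at most exponential in their depth, and at most linear in it if $\Sigma$ is monadic.
\end{proof}

So for monadic $\Sigma$ our method, started on a Herbrand set of least width, finds a $\Pi_n$-proof whose weight is optimal up to a constant factor. For arbitrary $\Sigma$, with equality, its $\Pi_{n+1}$-proof is up to a constant factor at least as good as the best $\Pi_n$-proof.

\subsection{Proofs with Unrestricted Cuts}

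We use the extended first epsilon theorem in the form proved by Moser and Zach~\cite{MZ}. Let $D(\vec x)$ be free of quantifiers and $\varepsilon$-terms, and let $\vec s$ be terms of the $\varepsilon$-calculus. If $D(\vec s)$ is a tautological consequence of $q$ critical formulas $A(t)\to A(\varepsilon_xA)$, then some disjunction of at most $2_{2q+2}(3q+3)$ $\varepsilon$-free instances of $D$ is a tautology.

\begin{corollary}\label{cor.star}
Every proof of $E$ has $\Omega(\log^*\HC(E))$ weak quantifier inferences. Conversely, under the assumption of Theorem~\ref{thm.main}, every valid $E$ in which equality does not occur has a proof of weight $O(\log^*(\HC(E)+|E|))$, where $|E|$ is the length of $E$.
\end{corollary}
\begin{proof}
Translate a proof with $q$ weak inferences into the $\varepsilon$-calculus. A weak inference uses one critical formula. A strong inference becomes the substitution of an $\varepsilon$-term for its eigenvariable. Axioms become tautological consequences of instances of the equality axioms for the function and predicate symbols. Hence an instance of $\mathit{Eq}\to Q$ follows tautologically from $q$ critical formulas, where $\mathit{Eq}$ is a conjunction of such axioms in pairwise disjoint new variables. The cited theorem gives $\HC(E)\le2_{2q+2}(3q+3)$.

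For the converse we use unification as in~\cite{KP}. A shortest Herbrand disjunction of $E$ is a tautology, since equality does not occur in it. It is an instance of $\bigvee_{i\le\HC(E)}Q(\vec z_i)$. In the latter formula, take a most general unifier of those pairs of atoms which coincide in the tautology, and replace the remaining variables by $c$. The result is again a tautology, and its terms have size at most exponential in $\HC(E)\cdot|E|$. Now apply Theorem~\ref{thm.main}(b).
\end{proof}

Theorem~\ref{thm.main} cannot be improved even if terms of any size are free of charge.

\begin{corollary}\label{cor.worst}
Let $\Sigma$ contain two unary symbols $f,g$. There are sentences with cut-free proofs of arbitrarily large size $N$ such that, in either logic, all their $\Pi_n$-proofs have $\Omega(\log^{(n-1)}N)$ weak quantifier inferences for each $n\ge2$, and all their proofs have $\Omega(\log^*N)$.
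\end{corollary}
\begin{proof}
Take $E_T$, where $T$ consists of the terms
\[t_i=fg^{i\ell+1}fg^{i\ell+2}\cdots fg^{i\ell+\ell}c\qquad(0\le i<\ell).\]
Then $N=\ell^{O(1)}$ and $\HC(E_T)=\ell$, so the second claim follows from Corollary~\ref{cor.star}. For the first we show $2_{n-1}(q)\ge\ell$, in the notation of Theorem~\ref{thm.depth}. We may assume $q<\ell$. A word with two occurrences of $f$ is a factor of at most one $t_i$. So for some $i$, every term of $W$ that can be used in building $t_i$ contains at most one $f$. Since $t_i\in W_h$, we have $h\ge\ell$.
\end{proof}

\subsection{Pure Logic with a Binary Function Symbol}

Finally we show that the assumption of Theorem~\ref{thm.main} cannot be dropped. Let $\Sigma$ contain a binary symbol $f$ and a unary symbol $g$. For $d,h\ge1$ and $0\le i<h$ let $t_i$ be the complete binary $f$-tree of depth $d$ whose $2^d$ \emph{leaf positions} carry, from left to right, the terms
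\[g^{j^2}c\qquad(i2^d\le j<(i+1)2^d).\]
Put $E_{d,h}:=E_T$ for $T=\{t_0,\ldots,t_{h-1}\}$.

Without equality, a proof has to get from the atom $P(t_i)$ to the atom $P(x)$ by substitutions. Its variables then behave like pebbles on $t_i$, and a complete binary tree needs many pebbles~\cite{PH}. We turn this idea into a semantics which is sound for arbitrary cuts.

\begin{theorem}\label{thm.pure}
Every proof $\pi$ of $E_{d,h}$ in pure logic satisfies $|\pi|_q\ge\min(h,(d-7)/6)$.
\end{theorem}
\begin{proof}
Let $q=|\pi|_q<h$. We may assume that the rules apply literally, without renaming of bound variables, by naming each bound variable after the quantifier depth of its scope. Keep the bound variable of $E_{d,h}$, and the quantified variables and eigenvariables of the quantifier inferences. Replace every other variable by $c$ and delete the quantifiers binding it. The result is still a proof, and it contains at most $\kappa:=2q+1$ variables. From now on all terms are terms in these variables.

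Say that $s$ \emph{matches} $t_i$ if some ground instance of $s$ is a subterm of $t_i$ with head $f$. Since $q<h$, we can choose $t\in T$ such that every term of a weak inference which matches $t$ also matches another member of $T$.

For a term $u$ which has $t$ as an instance, put
\[\mu(u):=\sum_p2^{-|p|},\]
where $p$ ranges over the positions of variables in $u$ with $|p|\le d$. This is the proportion of leaf positions which lie at or below a variable of $u$. The subterms of $t$ at positions of length at most $d$ are pairwise distinct, so each variable contributes at most one summand. Hence $\mu(u)$ has at most $\kappa$ ones in its finite binary expansion. A number at distance less than $\eta:=4^{-\kappa-1}/3$ from $1/3$ has an expansion beginning with $0.(01)^{\kappa+1}$. Therefore
\begin{equation}\label{eq.gap}
|\mu(u)-1/3|\ge\eta.
\end{equation}

Let $s$ be the term or the eigenvariable of a quantifier inference, and suppose that $u[x\backslash s]$ has $t$ as an instance. We claim that
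\begin{equation}\label{eq.move}
0\le\mu(u)-\mu(u[x\backslash s])\le\kappa2^{-d}.
\end{equation}
The difference is $0$ unless $x$ occurs in $u$ at a position of length $d-e$ with $e\ge0$, and there is at most one such position. The difference is then $2^{-d}$ times the number of positions of length $e$ at which $s$ has a function symbol. Call these positions explicit. The claim is clear if $e=0$ or if there is no explicit position.

Otherwise $s$ is not a variable and matches $t$. So it has an instance $s\rho$ in $t$ and an instance $s\rho'$ in another member of $T$. At an explicit position $s$ has $g$ or $c$, and above it only $f$. Hence both instances are $f$-trees of depth $e$. Their corresponding leaf positions thus carry $g^{j^2}c$ and $g^{(j+\Delta)^2}c$ for one fixed $\Delta\ne0$. As these terms differ, the subterm of $s$ at an explicit position has the form $g^a\alpha$ for a variable $\alpha$, and the sizes of $\alpha\rho'$ and $\alpha\rho$ differ by $2j\Delta+\Delta^2$. So $\alpha$ determines $j$, and there are at most $\kappa$ explicit positions. This proves~\eqref{eq.move}.

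Suppose now that $\kappa2^{-d}<\eta$. For assignments $\rho$ of ground terms to the variables define
\[\rho\Vdash P(u)\quad\text{iff}\quad u\rho=t\ \text{ and }\ \mu(u)<1/3.\]
Let all other atoms be false. Extend $\Vdash$ by the classical clauses, with quantifiers ranging over ground terms. The relation depends only on the values of the variables free in the formula. For every term or eigenvariable $s$ of a quantifier inference,
\[\rho\Vdash A[x\backslash s]\quad\text{iff}\quad\rho[x\mapsto s\rho]\Vdash A.\]
For atoms this follows from~\eqref{eq.gap} and~\eqref{eq.move}, and for other formulas by induction. Thus the usual soundness argument applies to all quantifier inferences of the proof. It also applies to propositional inferences, to cuts and to (A2). It applies to (A1) because valid quantifier-free sequents of pure logic are tautologies.

Consequently $\rho\Vdash E_{d,h}$. But $\rho\Vdash P(t)$ because $\mu(t)=0$, whereas no assignment satisfies $P(x)$ because $\mu(x)=1$. This contradiction shows that $2^d\le3\kappa4^{\kappa+1}\le2^{3\kappa+4}$, and so $d\le6q+7$.
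\end{proof}

\begin{corollary}\label{cor.pure}
The sentences $E_{d,2^d}$ have cut-free proofs of size $N=2^{\Theta(d)}$. In pure logic their least quantifier complexity is $\Theta(\log N)$, both with $\Pi_2$-cuts and with unrestricted cuts. In logic with equality it is $\Theta(\log^*N)$.
\end{corollary}
\begin{proof}
Use Theorems~\ref{thm.pi2} and~\ref{thm.pure} for pure logic, and Theorem~\ref{thm.main} and Corollary~\ref{cor.star} for logic with equality.
\end{proof}

Thus equality in the cut formulas can save a non-elementary number of quantifier inferences, although it does not occur in the end-sequent. For $d\ge6h+7$, Theorem~\ref{thm.pure} says that in pure logic no cut saves even one of the $h$ quantifier inferences of the cut-free proof of $E_{d,h}$.

\section{Conclusion}

We have described polynomial-time methods for the introduction of $\Pi_n$-cuts, for all $n\ge2$, and we have determined the quantifier complexity which any such method can guarantee. With equality, or with monadic function symbols, each further quantifier block gains one logarithm, and unrestricted cuts reach $\log^*$. In pure logic with binary function symbols the worst-case guarantee does not improve beyond $\Pi_2$.

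The instantiation terms of our proofs depend only on $\Sigma$, $k$, $n$ and the width of the Herbrand set. All other information about the input is carried by the matrices of the cut formulas. This is why the unsolvable grammars of~\cite{LL} are no obstacle: we use one term structure which is always solvable. As with the canonical solutions for $\Pi_1$-cuts, the matrices can be large. Their simplification, in the manner of~\cite{HLRW,HLRTW}, is the natural next step towards applications. On the theoretical side, it remains to close the gap of one logarithm in Corollary~\ref{cor.instance} for non-monadic signatures.

\begin{thebibliography}{99}

\bibitem{AHL} B.~Afshari, S.~Hetzl, G.~E.~Leigh. Herbrand's theorem as higher order recursion. \emph{Ann. Pure Appl. Logic} 171 (2020), 102792.

\bibitem{Brent} R.~P.~Brent. The parallel evaluation of general arithmetic expressions. \emph{J. ACM} 21 (1974), 201--206.

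\bibitem{Buss12} S.~R.~Buss. Sharpened lower bounds for cut elimination. \emph{J. Symbolic Logic} 77 (2012), 656--668.

\bibitem{Buss15} S.~R.~Buss. Cut elimination in situ. In \emph{Gentzen's Centenary}, Springer, 2015.

\bibitem{EH} S.~Eberhard, S.~Hetzl. On the compressibility of finite languages and formal proofs. \emph{Inform. and Comput.} 259 (2018), 191--213.

\bibitem{HLRTW} S.~Hetzl, A.~Leitsch, G.~Reis, J.~Tapolczai, D.~Weller. Introducing quantified cuts in logic with equality. In \emph{IJCAR 2014}, Springer. arXiv:1402.2474.

\bibitem{HLRW} S.~Hetzl, A.~Leitsch, G.~Reis, D.~Weller. Algorithmic introduction of quantified cuts. \emph{Theoret. Comput. Sci.} 549 (2014), 1--16.

\bibitem{HLW} S.~Hetzl, A.~Leitsch, D.~Weller. Towards algorithmic cut-introduction. In \emph{LPAR-18}, Springer, 2012.

\bibitem{KP} J.~Kraj\'{\i}\v{c}ek, P.~Pudl\'ak. The number of proof lines and the size of proofs in first order logic. \emph{Arch. Math. Logic} 27 (1988), 69--84.

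\bibitem{LL} A.~Leitsch, M.~Lettmann. The problem of $\Pi_2$-cut-introduction. \emph{Theoret. Comput. Sci.} 706 (2018), 83--116. arXiv:1611.08208.

\bibitem{Lettmann} M.~P.~Lettmann. \emph{Algorithmic Introduction of $\Pi_2$-Cuts}. Dissertation, TU Wien, 2018.

\bibitem{MZ} G.~Moser, R.~Zach. The epsilon calculus and Herbrand complexity. \emph{Studia Logica} 82 (2006), 133--155.

\bibitem{Orevkov} V.~P.~Orevkov. Lower bounds for increasing complexity of derivations after cut elimination. \emph{Zap. Nauchn. Sem. LOMI} 88 (1979).

\bibitem{PH} M.~S.~Paterson, C.~E.~Hewitt. Comparative schematology. In \emph{Record of the Project MAC Conference on Concurrent Systems and Parallel Computation}, ACM, 1970.

\bibitem{Pudlak} P.~Pudl\'ak. The lengths of proofs. In \emph{Handbook of Proof Theory}, Elsevier, 1998, 547--637.

\bibitem{Statman} R.~Statman. Lower bounds on Herbrand's theorem. \emph{Proc. Amer. Math. Soc.} 75 (1979), 104--107.

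\bibitem{TS} A.~S.~Troelstra, H.~Schwichtenberg. \emph{Basic Proof Theory}. Cambridge University Press, 1996.

\bibitem{Wegener} I.~Wegener. \emph{The Complexity of Boolean Functions}. Wiley--Teubner, 1987.

\end{thebibliography}

\end{document}
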